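\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newcommand*{\vv}[1]{\mathbf{#1}}
\newcommand*{\re}{\mathop{\rm Re}}
\newcommand*{\im}{\mathop{\rm Im}}

\title{Finite-time collapse of self-magnetized relativistic Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The collapse of a condensate of relativistic neutral vector bosons is studied,
with their own electromagnetic field treated dynamically. Such a collapse has
so far been inferred from a negative transverse pressure or from linearized
equations. Here it is derived from the full nonlinear equations. Clouds with
energy below their rest energy exist if and only if the contact repulsion
$\lambda$ is smaller than the squared magnetic coupling $g^2$. In external
fields up to one fifth of the critical one, no such cloud, however dilute, can
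stay below a fixed fraction of the critical amplitude for longer than an
explicit time. No symmetry or spin orientation is assumed. A purely transverse
collapse is also proved for self-magnetized columns. For $\lambda>g^2$ the
uniform condensate is energetically stable, even when its transverse pressure
is negative. Consequences for paired neutrons and for atoms are discussed.
\end{abstract}

\maketitle

\section{Introduction}

Neutral bosons with a magnetic moment condense in atom traps, and they may do
so in the cores of neutron stars. In both settings it matters whether the
condensate can withstand the field that it generates. P\'erez Rojas, P\'erez
Mart\'{\i}nez and Mosquera Cuesta \cite{PPM} considered an ideal gas of
relativistic vector bosons. They found a strong self-magnetization, and
inferred a collapse from the negative sign of the transverse pressure
$P_\perp=-\Omega-B{\cal M}$. This criterion was later applied at finite
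temperature and to interacting gases \cite{QA17,QA19,QA21}, although its
dynamical meaning is disputed \cite{PY}. Nugaev and Shkerin \cite{NS} found
growing linear modes of the uniform self-magnetized state, eliminating the
electromagnetic field by a particular solution of Maxwell's equations.
Nonlinear collapse has been proved for the dipolar Gross-Pitaevskii equation,
which is nonrelativistic and has frozen spins and an instantaneous field
\cite{CMS,BF}. We know of no such result for the relativistic condensate.

Here we prove one, for the model of Ref.~\cite{PPM} with an optional contact
repulsion. The electromagnetic field, the three spin states and the
antiparticle modes are all dynamical. We show that every cloud whose energy
lies below its rest energy collapses, in the precise sense of
Eq.(\ref{Tstar}), and we find the exact range of couplings in which such clouds
exist. The method is a virial argument, as for the nonlinear Schr\"odinger
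equation \cite{Glassey} and, with the help of the conserved charge, for
Klein-Gordon equations \cite{OT} (see also the formal Maxwell-Pauli identity in
Ref.~\cite{Kieffer}). What is new is the identity (\ref{virial}) and the
treatment of the radiation and external field terms, which spoil the usual
convexity argument.

\section{Field equations and particle spectrum}

We describe the condensate at zero temperature by a classical complex field
$W^\mu=(\phi,\vv W)$. In Heaviside units, with $\hbar=c=1$ and signature
$(-+++)$,
\begin{align}
{\cal L}={}&-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12W^*_{\mu\nu}W^{\mu\nu}
-M^2u-\tfrac12\lambda u^2\nonumber\\
&-igF^{\mu\nu}W^*_\mu W_\nu\;,
\end{align}
where $W_{\mu\nu}=\partial_\mu W_\nu-\partial_\nu W_\mu$,
$u=|\vv W|^2-|\phi|^2$, $g>0$ and $\lambda\ge0$. The ideal gas of
Ref.~\cite{PPM} is the case $\lambda=0$. In an external field $\vv B_0$ along
the third axis the squared one-particle energies are
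$p^2+M^2+\eta(gB_0/M)\sqrt{p_\perp^2+M^2}$, with $\eta=0,\pm1$
\cite{PPM,QA17}. The rest energy is
\be
\bar M=M\sqrt{1-\beta}\;,\qquad \beta=B_0/B_c<1\;,
\ee
where $B_c=M^2/g$ is the critical field.

The magnetization is $g\vv S$ and the electric polarization is $g\vv K$, with
\be
\vv S=-i\vv W^*\times\vv W\;,\qquad \vv K=2\im(\phi\vv W^*)\;.
\ee
Thus $\vv H=\vv B-g\vv S$ and $\vv D=\vv E+g\vv K$. Dot products of complex
vectors are bilinear. With $M_*^2=M^2+\lambda u$ we define
\begin{align}
\vv J&=M_*^2\vv W-ig\vv B\times\vv W+ig\phi\vv E\;,\nonumber\\
\rho&=M_*^2\phi+ig\vv E\cdot\vv W\;.\label{Jrho}
\end{align}
The field equations then read
\begin{align}
\partial_t\vv W&=-\vv e-\nabla\phi\;,&\partial_t\rho&=-\nabla\cdot\vv J\;,
\nonumber\\
\partial_t\vv e&=\nabla\times\vv b+\vv J\;,&
\partial_t\vv b&=-\nabla\times\vv e\;,\label{eom}\\
\partial_t\vv D&=\nabla\times\vv H\;,&\partial_t\vv B&=-\nabla\times\vv E\;,
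\nonumber
\end{align}
with the constraints $\vv b=\nabla\times\vv W$, $\nabla\cdot\vv e=-\rho$ and
$\nabla\cdot\vv B=\nabla\cdot\vv D=0$.

We measure the amplitude of the condensate by
\be
\chi=\frac{g^2(|\vv W|^2+|\vv W\cdot\vv W|)+\lambda|\phi|^2}{M^2}\;.
\ee
For a fully polarized condensate at rest, $\chi$ is the magnetization in units
of $B_c$. We shall often use
\be
|\vv S|\le|\vv W|^2,\quad
\vv K^2\le2|\phi|^2(|\vv W|^2+|\vv W\cdot\vv W|)\;.\label{SK}
\ee

Interacting vector fields can lose hyperbolicity \cite{MZ,CR}, so we first
check that Eqs.(\ref{eom}) define an evolution. Consider
\be
\ell=-M^2u-\tfrac12\lambda u^2+\tfrac12g^2(\vv S^2-\vv K^2)\;,
\ee
which is minus the effective potential of Ref.~\cite{GNS}. Its derivatives are
\begin{align}
\tilde\rho&\equiv\partial\ell/\partial\phi^*=\rho-ig\vv D\cdot\vv W\;,\nonumber\\
\tilde{\vv J}&\equiv-\partial\ell/\partial\vv W^*
=\vv J+ig\vv H\times\vv W-ig\phi\vv D\;.
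\end{align}
Given the remaining equations, those for $\rho$ and $\vv B$ are equivalent to
\begin{align}
\partial_t\tilde\rho+\nabla\cdot\tilde{\vv J}
&=ig(\vv D\cdot\vv e-\vv H\cdot\vv b)\;,\label{red}\\
\partial_t\vv H+\nabla\times\vv D
&=2g\im(\vv W^*\times\vv e+\phi\vv b^*)\;.
\end{align}
The pairs $(\vv e,\vv b)$ and $(\vv D,\vv H)$ therefore obey Maxwell systems
whose sources contain no derivatives. For $(\phi,\vv W)$ we use real
components, and write $\ell_{00}$, $\ell_{0j}$, $\ell_{jk}$ for the $2\times2$
blocks of the Hessian of $\ell$. Equation (\ref{red}) and the equation for
$\vv W$ become
\begin{align}
\ell_{00}\partial_t\phi-(\ell_{0j}+\ell_{j0})\partial_j\phi
-\ell_{jk}\partial_jW_k&=\dots\;,\nonumber\\
-\ell_{kj}\partial_tW_j-\ell_{kj}\partial_j\phi&=\dots\;,
\end{align}
where the dots contain no derivatives. This system is symmetric. By
Eq.(\ref{SK}), the second-order term of $\ell$ in $\delta\phi$ is at least
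\[
[M^2-g^2(|\vv W|^2+|\vv W\cdot\vv W|)-3\lambda|\phi|^2]\,|\delta\phi|^2 ,
\]
and that of $-\ell$ in $\delta\vv W$ is at least
$[M^2-3g^2|\vv W|^2-\lambda|\phi|^2]\,|\delta\vv W|^2$. Both brackets are at
least $M^2(1-3\chi)$.

The full system is thus symmetric hyperbolic for $\chi<1/3$, whatever the
electromagnetic field, and it propagates the constraints. The standard theory
\cite{Majda} then applies. Data that differ from the background by functions in
the Sobolev space $H^s$, $s\ge3$, and have $\sup\chi<1/3$, give a unique
classical solution. This solution can end only if $\chi$ approaches $1/3$, or
if the fields or their first derivatives become unbounded. We take $\chi<1/3$
from now on.

\section{Thermodynamical properties}

Equations (\ref{Jrho}) and (\ref{eom}) give
\begin{align}
&\partial_t(\vv W^*\cdot\vv e)+\nabla\cdot(\phi^*\vv e+\vv W^*\times\vv b)
\nonumber\\
&\quad=|\vv b|^2-|\vv e|^2+\vv W^*\cdot\vv J-\phi^*\rho\;.\label{We}
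\end{align}
The terms $\vv W^*\cdot\vv J$ and $\phi^*\rho$ have equal imaginary parts, and
\begin{align}
\re\vv W^*\cdot\vv J&=M_*^2|\vv W|^2-g\vv B\cdot\vv S-\tfrac12g\vv E\cdot\vv K\;,
\nonumber\\
\re\phi^*\rho&=M_*^2|\phi|^2+\tfrac12g\vv E\cdot\vv K\;.\label{re}
\end{align}
Hence the net particle number $N=\int n$, with $n=2\im(\vv W^*\cdot\vv e)$, is
conserved.

Let $\vv B'=\vv B-\vv B_0$ and $\vv H'=\vv H-\vv B_0$. The energy density,
after subtracting $B_0^2/2+\vv B_0\cdot\vv B'$, is
\begin{align}
h={}&|\vv e|^2+|\vv b|^2+M^2u+\tfrac12\lambda u^2+2\re\phi^*\rho\nonumber\\
&+\tfrac12(\vv E^2+\vv B'^2)-g\vv B\cdot\vv S\;.
\end{align}
With $\vv E=\vv D-g\vv K$, this expression is stationary in $\phi$ at fixed
$\rho$ and $\vv D$, by Eq.(\ref{Jrho}). Therefore
\begin{align}
dh={}&2\re(\vv e^*\!\cdot d\vv e+\vv b^*\!\cdot d\vv b+\vv J^*\!\cdot d\vv W
+\phi^*d\rho)\nonumber\\
&+\vv E\cdot d\vv D+\vv H'\cdot d\vv B'\;.\label{dh}
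\end{align}
Equations (\ref{eom}) and (\ref{dh}) lead to the conservation laws
\be
\partial_th+\nabla\cdot\vv s=0\;,\qquad\partial_tp_i+\partial_jT_{ij}=0\;,
\label{cons}
\ee
where
\begin{align}
\vv s={}&2\re(\vv e^*\times\vv b+\phi^*\vv J)+\vv E\times\vv H'\;,\nonumber\\
\vv p={}&2\re(\vv e^*\times\vv b+\rho^*\vv W)+\vv D\times\vv B'\;,\nonumber\\
T_{ij}={}&\Pi\delta_{ij}-H'_iB'_j-E_iD_j\nonumber\\
&-2\re(e_ie_j^*+b_ib_j^*-W_iJ_j^*)\;,\label{T}\\
\Pi={}&\vv B'\!\cdot\vv H'+\vv D\cdot\vv E+2(|\vv e|^2+|\vv b|^2+\re\phi^*\rho)-h\;.
\nonumber
\end{align}
For the second law, direct differentiation shows that
$\partial_tp_i+\partial_j(T_{ij}-\Pi\delta_{ij})$ equals
\begin{align*}
&-2\re(\vv e^*\!\cdot\partial_i\vv e+\vv b^*\!\cdot\partial_i\vv b
+\rho^*\partial_i\phi-\vv J^*\!\cdot\partial_i\vv W)\\
&-\vv B'\cdot\partial_i\vv H'-\vv D\cdot\partial_i\vv E\;,
\end{align*}
which is $-\partial_i\Pi$ by Eq.(\ref{dh}). Since
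$2\re(\phi^*\vv J-\rho^*\vv W)=g\vv K\times\vv B+g\vv E\times\vv S$, the energy
flux and the momentum density are related by
\be
\vv s=\vv p+g\vv K\times\vv B_0\;.\label{sp}
\ee

Using Eq.(\ref{re}), the energy density can be rearranged as
\begin{align}
h={}&Z+|\vv b|^2+\tfrac12(\vv H'^2+\vv D^2)+\Phi\nonumber\\
&+\tfrac12(\lambda|\vv W|^4-g^2\vv S^2)\;,\label{h}
\end{align}
where
\begin{align}
Z&=|\vv e|^2+M^2|\vv W|^2-g\vv B_0\cdot\vv S\ \ge\ \bar M|n|\;,\label{Z}\\
\Phi&=(M^2+\lambda|\vv W|^2-\tfrac32\lambda|\phi|^2)|\phi|^2-\tfrac12g^2\vv K^2
\nonumber\\
&\ge(1-\tfrac32\chi)M^2|\phi|^2\;.\label{Phi}
\end{align}
With $U=\int h$, we call a cloud \emph{bound} if its conserved binding energy
\be
\Delta=\bar M|N|-U
\ee
is positive. Equations (\ref{h})--(\ref{Phi}) show that there are no bound
clouds when $\lambda\ge g^2$.

The uniform condensate is $\vv W=w\,e^{-i\mu t}(1,i,0)/\sqrt2$, with $\phi=0$,
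$\vv E=\vv H'=0$ and $\mu^2=\bar M^2+(\lambda-g^2)w^2$. Its magnetization is
${\cal M}=gw^2$, its field is $B=B_0+{\cal M}$, and its matter pressure is
$-\Omega=\lambda w^4/2$. Equation (\ref{T}) gives $T_{ij}=P\delta_{ij}$, with
\be
P=\tfrac12(\lambda-g^2)w^4=P_\perp+\tfrac12(B^2-B_0^2)\;.\label{P}
\ee
Thus $P$ is the total transverse pressure, measured from the pressure of the
outside field. For an arbitrary configuration, Eq.(\ref{h}) yields
\begin{align}
h-\mu n+P={}&|\vv e-i\mu\vv W|^2+|\vv b|^2+\tfrac12(\vv H'^2+\vv D^2)\nonumber\\
&+\Phi+gB_0(|\vv W|^2-S_3)\nonumber\\
&+\tfrac12g^2(|\vv W|^4-\vv S^2)\nonumber\\
&+\tfrac12(\lambda-g^2)(|\vv W|^2-w^2)^2\;.\label{stab}
\end{align}
If $\lambda>g^2$, every term on the right is nonnegative, and all vanish on the
uniform state. In a periodic box the integral of the left side is conserved. It
therefore bounds the mean square deviation of $|\vv W|^2$ from $w^2$ for as
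long as the solution exists with $\chi<1/3$. On the other hand, $P_\perp<0$ at
small $w$ for any $\lambda$ and any $B_0>0$. A negative $P_\perp$ is thus not
sufficient for collapse.

\section{Magnetic behavior}

We turn to the case $P<0$, that is, $\lambda<g^2$. Bound clouds then exist at
arbitrarily small amplitude. Take a real, smooth, rapidly decreasing $f$, and
\be
\vv W=f\,(1,i,0)/\sqrt2\;,\quad\vv e=i\bar M\vv W\;,\quad\vv D=0\;.\label{data}
\ee
Let $\vv B'$ be the divergence-free part of $g\vv S$. It decays as
$|\vv x|^{-3}$, and $\int\vv H'^2={\cal N}g^2\int f^4$. The demagnetizing factor
${\cal N}$ is the mean of $k_3^2/k^2$ with weight $|\widehat{f^2}|^2$. The
remaining constraint reads
\be
[M^2+(\lambda-g^2)f^2-\lambda|\phi|^2]\,\phi=-i\bar M\nabla\cdot\vv W\;.
\ee
When $f$ and $\nabla f$ are small it has a small smooth solution $\phi$.
The bracket is at least $M^2(1-\chi)$, and $\Phi$ is at most $|\phi|^2$ times
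the bracket. Hence $\Phi\le|\nabla\cdot\vv W|^2/(1-\chi)$. As $Z=\bar Mn$ for
these data, Eq.(\ref{h}) gives
\be
\Delta\ge\frac{(1-{\cal N})g^2-\lambda}{2}\int f^4
-\frac{1}{1-\chi_i}\int|\nabla f|^2\;,\label{bound}
\ee
where $\chi_i$ is the initial maximum of $\chi$. Stretching $f$ along the field
sends ${\cal N}$ to zero and makes the first coefficient positive. A dilation
at fixed shape and height then makes $\Delta>0$, however small the height is.

To follow the evolution we use the second moment
\be
I=\int|\vv x|^2h\;,
\ee
which is finite for these data. We do not require smoothness. By a
\emph{solution} on $0\le t\le T$ we mean fields that satisfy Eqs.(\ref{eom}),
the constraints and Eqs.(\ref{cons}) as distributions, with $\phi$ and $\vv W$
bounded, and with $\phi,\vv W,\vv e,\vv b,\vv D,\vv B'$ continuous in time in
the $L^2$ norm $\|\cdot\|$. This includes the classical solutions found above.

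Suppose that
\be
0\le\beta\le\tfrac15\;,\qquad\chi\le\tfrac14(1-2\beta)\;.\label{hyp}
\ee
Then $g|\vv B'\cdot\vv S|\le\sqrt\chi\,M|\vv W||\vv B'|
\le\frac1{10}\vv B'^2+\frac52\chi M^2|\vv W|^2$. Since
$\vv H'^2-g^2\vv S^2=\vv B'^2-2g\vv B'\cdot\vv S$, Eq.(\ref{h}) gives
\begin{align}
h\ge{}&|\vv e|^2+|\vv b|^2+\tfrac12\vv D^2+\tfrac25\vv B'^2+\tfrac58M^2|\phi|^2
\nonumber\\
&+(\tfrac38+\tfrac14\beta)M^2|\vv W|^2\;.\label{coer}
\end{align}
In particular, $Y=\re\int\vv W^*\cdot\vv e$ obeys $|Y|\le U/M$.

Equation (\ref{coer}) also shows that $\vv s$, $\vv p$ and $T_{ij}$ are bounded
by a constant times $h$. We may therefore test Eqs.(\ref{cons}) with
$|\vv x|^2/(1+\epsilon|\vv x|^2)$ and $\vv x/(1+\epsilon|\vv x|^2)$. The first
weight has gradient at most twice its square root, so $I$ stays finite if
$I(0)$ is. Letting $\epsilon\to0$,
\be
\dot I=2\int\vv x\cdot\vv s\;,\qquad
\frac{d}{dt}\int\vv x\cdot\vv p=\int T_{ii}\;.\label{mom}
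\ee
The integrated form of Eq.(\ref{We}), and Eq.(\ref{AD}) below, hold for these
solutions as well: one mollifies Eqs.(\ref{eom}) in space and passes to the
limit in $L^2$. We now treat a) a general cloud and b) a column along the
magnetization, and then apply the results.

\subsection{Collapse of bound clouds}

Let $\vv A$ be the divergence-free potential of $\vv B'$. We need the bound
\be
\|\vv A\|^2\le\tfrac45\,\||\vv x|\vv B'\|^2\;.\label{hardy}
\ee
To prove it, note that the Fourier transform $\hat{\vv B}$ of $\vv B'$ obeys
$\vv k\cdot\hat{\vv B}=0$, so that
$\vv k\cdot\partial_{k_i}\hat{\vv B}=-\hat B_i$. The angular derivatives thus
contribute at least $|\hat{\vv B}|^2/k^2$ to $|\nabla_k\hat{\vv B}|^2$. By
Hardy's inequality, the radial derivative contributes at least
$\frac14\int|\hat{\vv B}|^2/k^2$ to its integral. As
$|\hat{\vv A}|=|\hat{\vv B}|/k$, Eq.(\ref{hardy}) follows.

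Since $-\partial_t\vv A$ is the divergence-free part of $\vv E$,
\be
\frac{d}{dt}\int\vv A\cdot\vv D=\int(\vv B'\cdot\vv H'-\vv E\cdot\vv D)\;.
\label{AD}
\ee
We choose as virial
\be
G=\int\vv x\cdot\vv p+Y+\int\vv A\cdot\vv D\;.
\ee
Equations (\ref{We}), (\ref{T}), (\ref{mom}) and (\ref{AD}) add up to
\begin{align}
\dot G=\int\big[&3|\vv e|^2+5|\vv b|^2+3\re\vv W^*\!\cdot\vv J+5\re\phi^*\rho
\nonumber\\
&+3\vv B'\cdot\vv H'+\vv D\cdot\vv E-3h\big]\;.
\end{align}
We insert Eq.(\ref{re}), use $(\vv D+g\vv K)\cdot\vv E=\vv D^2-g^2\vv K^2$, and
write $-3h=3h-6h$, taking the last term from Eq.(\ref{h}). The terms in
$\vv H'^2$, $\vv S^2$ and $|\vv W|^4$ cancel, leaving the exact identity
\begin{align}
\dot G=3U-\int\big[&3Z+|\vv b|^2+2\vv D^2\nonumber\\
&+(M^2+4\lambda u)|\phi|^2-2g^2\vv K^2\big]\;.\label{virial}
\end{align}
By Eq.(\ref{SK}), the second line of the integrand is at least
$(1-4\chi)M^2|\phi|^2$. Equations (\ref{Z}) and (\ref{hyp}) now give
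\be
\dot G\le-3\Delta-F^2,\quad F^2=2\|\vv D\|^2+2\beta M^2\|\phi\|^2.\label{Gdot}
\ee

The usual argument would identify $2G$ with $\dot I$. Here, by Eq.(\ref{sp}),
\be
\tfrac12\dot I=G-Y-\int\vv A\cdot\vv D+g\int\vv x\cdot(\vv K\times\vv B_0)\;,
\ee
and the last two terms are not controlled by the energy. However, by
Eq.(\ref{hardy}) and $|\vv K|\le2|\phi||\vv W|$, their sum is at most
\begin{align}
&\sqrt{\tfrac45}\,\||\vv x|\vv B'\|\,\|\vv D\|
+2\beta M^2\||\vv x|\vv W\|\,\|\phi\|\nonumber\\
&\le F\Big[\int|\vv x|^2\big(\tfrac25\vv B'^2+2\beta M^2|\vv W|^2\big)\Big]^{1/2}
\le F\sqrt I\;.
\end{align}
The last step uses Eq.(\ref{coer}) and $2\beta\le\frac38+\frac14\beta$. Thus
\be
\dot I\le2(G+U/M)+2F\sqrt I\;.\label{Idot}
\ee
The term $F^2$ in Eq.(\ref{Gdot}) is just enough to absorb this error. Indeed,
for
\be
\Lambda(t)=(T-t)I+(T-t)^2(G+U/M)\;,
\ee
Eqs.(\ref{Gdot}) and (\ref{Idot}) give
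\be
\dot\Lambda\le-\big[\sqrt I-(T-t)F\big]^2-3\Delta(T-t)^2\;.
\ee
As $\Lambda(T)=0$, integration from $0$ to $T$ yields
\be
\Delta T^2\le I(0)+\gamma T\;,\qquad\gamma=G(0)+U/M\;.\label{quad}
\ee
This proves our main result.

\emph{Let $B_0\le B_c/5$. A solution with $\Delta>0$ and $I(0)<\infty$ cannot
satisfy $\chi\le(1-2\beta)/4$ everywhere for a time longer than}
\be
T_*=\frac{\gamma+\sqrt{\gamma^2+4\Delta I(0)}}{2\Delta}\;.\label{Tstar}
\ee

The threshold does not depend on the initial density, and it lies inside the
hyperbolic domain. A smooth bound cloud must therefore either cross it or
develop unbounded fields or gradients. The second possibility offers no escape,
because Eq.(\ref{Tstar}) also applies to any nonsmooth continuation that is a
solution in the above sense. In particular, there are no bound solitons or
breathers of finite $I$ below the threshold.

No initial inward motion is needed. For the data (\ref{data}) one has
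$\vv p=\bar M\nabla\times\vv S$ and $Y=0$, so $G(0)=0$ and
\be
T_*\le\sqrt{I(0)/\Delta}+U/(M\Delta)\;.\label{rest}
\ee

\subsection{Transverse collapse of a self-magnetized column}

Let $B_0=0$, and let the fields be independent of $x_3$, with $\vv W$, $\vv e$,
$\vv E$ in the transverse plane and $\vv b$, $\vv B$ along the axis.
Equations (\ref{eom}) preserve this form. Integrals now extend over the plane,
and any compression is purely transverse. We assume $\Delta>0$, which implies
$\lambda<g^2$. Equations (\ref{re}), (\ref{T}) and (\ref{h}) give
\begin{align}
T_{11}+T_{22}={}&2h-2|\vv e|^2-2M^2|\vv W|^2\nonumber\\
&-\vv D^2+g^2\vv K^2-2\lambda u|\phi|^2\;.
\end{align}
Similarly, eliminating $|\vv b|^2-g\vv B\cdot\vv S$ from Eq.(\ref{We}),
\begin{align}
\dot Y=\int\big[&h-2|\vv e|^2-2M^2|\phi|^2+\tfrac12\lambda u^2
-2\lambda u|\phi|^2\nonumber\\
&-\tfrac12\vv B^2-\tfrac12(\vv D+g\vv K)^2+2g^2\vv K^2\big]\;.
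\end{align}
We now take $G=\int\vv x\cdot\vv p+\delta Y$, where
\be
\delta=\min\Big\{\tfrac12,\sqrt{2\Delta/(M|N|)}\Big\}\;,
\ee
and suppose that $\chi\le\delta/(1+2\delta)$, which is at most $1/4$. In
$\dot G$ we drop the negative squares of electromagnetic fields, and use
$u^2\le|\vv W|^4+|\phi|^4$ and Eq.(\ref{SK}). The terms containing $\phi$ or
$\vv K$ then add up to at most $2M^2|\phi|^2[(1+2\delta)\chi-\delta]\le0$.
Since $\lambda|\vv W|^2\le\chi M^2$, what remains is
\begin{align}
\dot G\le{}&(2+\delta)U\nonumber\\
&-\int\big[(2+2\delta)|\vv e|^2+(2-\tfrac12\delta\chi)M^2|\vv W|^2\big]\;.
\end{align}
The product of the two coefficients satisfies
\[
(2+2\delta)(2-\tfrac12\delta\chi)\ge4+4\delta-\delta^2
\ge(2+\delta-\tfrac12\delta^2)^2 .
\]
The integral is thus at least $(2+\delta-\delta^2/2)M|N|$, and
\be
\dot G\le-(2+\delta)\Delta+\tfrac12\delta^2M|N|\le-\Delta\;.
\ee
Finally, $\vv s=\vv p$ gives $\dot I=2G-2\delta Y\le2G+U/M$. Integrating twice
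and using $I(T)\ge0$, we recover the inequality in Eq.(\ref{quad}), now with
$\gamma=2G(0)+U/M$. Hence:

\emph{A bound column with $I(0)<\infty$ cannot satisfy
$\chi\le\delta/(1+2\delta)$ everywhere for a time longer than $T_*$.}

For the data (\ref{data}) one now has ${\cal N}=0$. For a wide Gaussian
profile, Eq.(\ref{bound}) gives $\Delta/(MN)\ge(1-\lambda/g^2)\chi_i/8$, up to
terms that vanish as the radius grows. A dilute column must then pass from
$\chi_i$ to about $\frac12\sqrt{(1-\lambda/g^2)\chi_i}$ or more. The
amplification factor diverges as $\chi_i\to0$.

\subsection{Neutron stars and atomic BECs}

At low amplitude the magnetic moment is $m=g/2M$, and $\lambda=16\pi Ma$, where
$a$ is the scattering length of the nonmagnetic force. In Gaussian units the
condition $\lambda<g^2$ becomes
\be
a<a_c=Mm^2/\hbar^2\;.
\ee
For a pair of neutrons with parallel spins, $a_c\simeq0.011$~fm and
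$B_c\simeq8\times10^{19}$~G, so the restriction $B_0\le B_c/5$ is harmless.

Consider an ideal gas of such pairs, with $B_0=0$ and a peak density of
$10^{39}$~cm$^{-3}$, so that $\chi_i\simeq3\times10^{-3}$. For a ball with
$f^2\propto e^{-|\vv x|^2/R^2}$ one has ${\cal N}=1/3$. Equations (\ref{bound})
and (\ref{rest}) then bound $T_*$ by about $5R/\sqrt{\chi_i}$, which is
$3\times10^{-7}$~s for $R=1$~m. At $\chi=1/4$ the term $M^2|\vv W|^2$ is more
than two hundred times the nuclear rest energy density. For the ideal gas,
therefore, the collapse proposed in Ref.~\cite{PPM} does occur. For the value
$a=1$~fm used in models of condensate stars \cite{QA19}, however,
$\lambda/g^2\simeq90$. Equation (\ref{stab}) then applies, including at the low
densities where $P_\perp<0$.

For atoms, the measured scattering length includes the contact part of the
magnetic interaction, and is $a_s=a-2a_c/3$ at mean-field level. Our condition
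becomes $a_s<a_c/3$, which is the known threshold of polarized dipolar gases
\cite{CMS}. For $^{85}$Rb, $a_c/3$ is below one Bohr radius. Magnetic forces
thus shift the threshold very little, and the implosions observed at large
negative $a_s$ \cite{Donley} should not be attributed to them.

\section{Discussion and Conclusion}

We have obtained the collapse of a relativistic magnetized condensate from its
nonlinear equations of motion. The deciding quantity is the pressure $P$ of
Eq.(\ref{P}), whose sign is independent of the density and of the external
field. If $P>0$, there are no bound clouds and the uniform state is
energetically stable. If $P<0$, arbitrarily dilute bound clouds exist, and for
$B_0\le B_c/5$ none of them can stay below the amplitude $(1-2\beta)/4$ beyond
the time $T_*$. It was known that specially chosen small data can break down in
self-interacting vector theories \cite{CR}. The present result holds for every
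bound cloud of finite second moment, including those released from rest.

The treatment is at zero temperature and mean-field level, and it omits gravity
and vacuum polarization. We follow the collapse only up to an amplitude close
to the limit $\chi=1/3$ of our hyperbolicity proof, and for a dilute column
only up to an amplitude of order $\sqrt{\chi_i}$. We make no claim about a final
singularity or a subsequent explosion. At $\chi\simeq1/4$ those questions are
likely to depend on the internal structure of the bosons.

\end{document}
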